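# Svetlichny nonlocality of the consecutive Stern-Gerlach experiments and of all tripartite pure states of large rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two consecutive Stern-Gerlach experiments (CSGE) entangle the spin of a particle with two directions of its motion. Earlier work found Bell violations for this system but could not exclude Svetlichny models, in which two of the three parties may signal to each other. Whether any genuinely entangled tripartite pure state admits such a model for all measurements is an open question. We prove that none does once the three local ranks exceed an absolute constant. In $d\times d\times d$, almost every pure state is Svetlichny nonlocal as soon as $d\ge65$. For the CSGE we obtain three results. With spin $1/2$, explicit measurements approach the largest quantum violation $4\sqrt2$ of the Svetlichny inequality. With any spin $s\ge1$, a finite interaction time yields correlations with no Svetlichny-local component. With $s\ge32$, Svetlichny nonlocality is present at all nonzero interaction times.

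## I. Introduction

Three systems are nonlocal in Svetlichny's sense if their correlations cannot be simulated even when, in each run, two of them pool their measurement settings [2]. Weaker notions of genuine tripartite nonlocality forbid signalling inside the pair [3].

Benítez Rodríguez, Piceno Martínez and Arévalo Aguilar [1] solved the evolution of a spin-$1/2$ particle through the CSGE. They reported values of magnitude $2.62$ for the CHSH expression and $2.43$ for the Bell-Klyshko-Mermin (BKM) expression. They found no violation at long times and no violation of the Svetlichny inequality, and left genuine tripartite nonlocality undecided.

Their question belongs to a general one: does Gisin's theorem [4], that entangled pure states are nonlocal, extend to genuine multipartite nonlocality? For nonsignalling groups it does, by Yu and Oh for three parties [5] and by Li, Scholin and Zhang for any number [6]. For Svetlichny's definition, Ref. [6] gives counterexamples with four or more parties and leaves three parties open. Special states, such as GHZ states, are known to lose all their Svetlichny-local content in the limit of infinitely many settings [7,8].

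Here we settle the three-party question for all states whose local ranks are large enough, with a threshold that does not depend on the dimensions. We use the link between nonlocality and antidistinguishable steered states established for two parties by Renner *et al.* [9]. The new difficulty is that the steering must be done by two parties who measure separately and cannot adapt to each other's outcomes. We overcome it with Lemma 1, whose dimension-free form uses the recent solution of the Komlós problem [11].

Section II gives the state produced by the CSGE for any spin. Section III develops the steering argument, and Sec. IV derives the Bell violations. Section V gives entanglement conditions for full nonlocality, and Sec. VI states what remains open. Longer proofs are in the appendices.

## II. Dynamic evolution of the CSGE

As in Ref. [1], a Gaussian packet of width $\sigma_0$ and mass $m_0$ spends a time $t_2$ in the field $(B_2+b_2x)\hat\imath$ and then a time $t_3$ in the field $(B_3+b_3z)\hat k$. We allow any spin $s$, with coupling $2\mu_c\,\mathbf S\cdot\mathbf B$ and $\mathbf S$ in units of $\hbar$. For $j=2,3$ put

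$$\tau_j=\frac{\hbar t_j}{2m_0\sigma_0^2},\qquad k_j=\sqrt2\,\sigma_0\Big(\frac{m_0\mu_cb_j}{2\hbar^2}\Big)^{1/3},\qquad q_j=\sqrt2\,k_j^3\tau_j .$$

Let $c_m$ be the amplitudes of the initial spin state in the $S_x$ basis. Up to free evolution, which acts on each direction of motion separately, the final state is (Appendix A)

$$|\psi_f\rangle=\sum_{m,n=-s}^{s}c_m\,U_{nm}\,|2m\alpha\rangle_A\,|2n\beta\rangle_B\,|n\rangle_C . \tag{1}$$

Party $A$ is the motion along $x$, party $B$ is the motion along $z$, and party $C$ is the spin in the $S_z$ basis. The matrix $U$ is unitary, and the motional states are coherent states with

$$\alpha=q_2\big(\tfrac{\tau_2}{2}-i\big),\qquad \beta=q_3\big(\tau_2+\tfrac{\tau_3}{2}-i\big). \tag{2}$$

For the CSGE, our statements concern hidden-variable models for these three commuting degrees of freedom. We make no claim of spacelike separation.

## III. Steering

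Let $\psi$ be any tripartite pure state with finite local ranks. We restrict each party to the support of its reduced state and let $d$ be the largest rank. In fixed bases write

$$\psi(a,b,c)=\sum\psi_{ijk}\,a_ib_jc_k .$$

A *frame* is a finite family of vectors $b$ with $\sum bb^\dagger=1$. It defines the measurement with effects $\bar b\,b^T$. If $B$ and $C$ measure frames and obtain $b$ and $c$, they steer $A$ to the unnormalized vector $v_A=\psi(\cdot,b,c)$. The vectors $v_B$ and $v_C$ are defined in the same way.

For a vector $u$ of $A$, the matrix $M_u=\langle u|\psi\rangle$ satisfies

$$b^TM_uc=\langle u|v_A\rangle,\qquad \|M_u\|^2=\langle u|\rho_A|u\rangle, \tag{3}$$

where $\|\cdot\|$ is the Frobenius norm. Throughout,

$$L=\min\{10^{19},\;27.2\,d^{1/5}\}. \tag{4}$$

**Lemma 1.** *Let $M,N$ be matrices of the same shape, with at most $d$ rows and $d$ columns, such that $\|N\|^2>L\|M\|^2$. There are frames $\{b\}$ and $\{c\}$ with*

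$$|b^TNc|>|b^TMc|\quad\text{for every pair }b,c .$$

*If $M$ and $N$ are square and diagonal, $L$ can be replaced by $1$.*

An inequality between norms can thus be imposed on every outcome of a single product measurement. The proof is in Appendix C. An exact equalization problem of this kind arises in local metrology [16].

A finite set $F$ of nonzero vectors is *antidistinguishable* if some measurement $\{E_w\}_{w\in F}$ has $E_ww=0$ for all $w\in F$ [10]. For Hermitian $Y\ne0$ with $\operatorname{tr}Y\ge0$, define

$$K(Y)=\{w\neq0:\ \langle z|Y|z\rangle\le0\ \text{ for all }z\perp w\}.$$

**Lemma 2.** *(i) If $F$ is not antidistinguishable, then $F\subset K(Y)$ for some such $Y$.*

*(ii) Let $v\in K(Y)$ be a unit vector, and let $R$ project onto $\{v,Yv\}^\perp$. For every density matrix $\rho$ there is a vector $u$ with $\langle u|\rho|u\rangle\ge\operatorname{tr}\rho R$ and*

$$|\langle u|w\rangle|\le|\langle v|w\rangle|\quad\text{for all }w\in K(Y).$$

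*Proof.* Part (i) is the usual duality for state exclusion [10]. The sums $\sum_wE_w$ with $E_w\ge0$ and $E_ww=0$ form a convex cone that does not contain the identity. A separating hyperplane gives $Y$.

For (ii), put $y=\langle v|Y|v\rangle$. The compression of $Y$ to $v^\perp$ is negative semidefinite and has trace at least $-y$. Hence $y\ge0$ and $\operatorname{tr}RY\ge-y$.

Let $e_i$ be an orthonormal eigenbasis of $RYR$ on the range of $R$. By averaging over signs, some $u=\sum\pm e_i$ has $\langle u|\rho|u\rangle\ge\operatorname{tr}\rho R$. It also satisfies $\langle u|Y|u\rangle\ge-y$ and $\langle u|Y|v\rangle=0$.

For $w\in K(Y)$, the vector $z=\langle w|u\rangle v-\langle w|v\rangle u$ is orthogonal to $w$, so

$$0\ge\langle z|Y|z\rangle\ge y\big(|\langle w|u\rangle|^2-|\langle w|v\rangle|^2\big).$$

This proves the claim when $y>0$.

If $y=0$, the compression vanishes. Then $Y=|v\rangle\langle h|+|h\rangle\langle v|$ with $h=Yv\ne0$, and $Yu=0$. Suppose $\langle w|u\rangle\neq0$. Then some $z=v+h-tu$ is orthogonal to $w$ and has $\langle z|Y|z\rangle=2\|h\|^2>0$, a contradiction. ∎

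Given a list of product measurements of $B$ and $C$, a *selection* consists of one steered vector from each measurement.

**Proposition 1.** *Let $\lambda_1$ be the largest eigenvalue of $\rho_A$.*

*(i) Suppose a unit vector $v$ satisfies*

$$(L+1)\,\langle v|\rho_A|v\rangle<1-\lambda_1. \tag{5}$$

*Then there is a finite list of product measurements such that every selection, together with $v$, is antidistinguishable.*

*(ii) If $(L+1)\lambda_1<1$, there is a finite list such that every selection is antidistinguishable. The same list works for all states close enough to $\psi$.*

*Proof.* (i) The operators $Y$ with $\|Y\|=1$, $\operatorname{tr}Y\ge0$ and $v\in K(Y)$ form a compact set. For each of them, Lemma 2 gives $u$ with

$$\langle u|\rho_A|u\rangle\ge1-\langle v|\rho_A|v\rangle-\lambda_1>L\langle v|\rho_A|v\rangle .$$

Apply Lemma 1 to $M=M_v$ and $N=M_u$. By Eq. (3), every steered vector $w$ of the resulting measurement has $|\langle u|w\rangle|>|\langle v|w\rangle|$. It is therefore nonzero and lies outside $K(Y)$.

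For a fixed measurement, this last property is open in $Y$ and in $\psi$. Finitely many measurements therefore serve all $Y$. No selection together with $v$ can then lie in a single $K(Y)$, and Lemma 2(i) gives the claim.

(ii) If $K(Y)$ is nonempty, $Y$ has only one positive eigenvalue. The normalized $Y$ with this property and $\operatorname{tr}Y\geq0$ again form a compact set. For each of them, take $v$ to be the top eigenvector. Then $v\in K(Y)$, $R=1-|v\rangle\langle v|$, and

$$\operatorname{tr}\rho_AR\ge1-\lambda_1>L\langle v|\rho_A|v\rangle .$$

The argument of (i) now applies. Since the cover is finite, it remains valid in a neighbourhood of $\psi$. ∎

## IV. Non-locality

A Svetlichny model is a mixture of deterministic strategies of three types [2,3]. In type $A$, the answer of $A$ depends on its own setting only, while the answers of $B$ and $C$ may depend on both of their settings. Types $B$ and $C$ are analogous. A state is *Svetlichny nonlocal* if some finite family of local measurements on one copy admits no such model.

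### A. Svetlichny and Bell-Klyshko-Mermin inequalities

Let $E_{xyz}$, with $x,y,z\in\{0,1\}$, be correlators of $\pm1$-valued observables, and put

$$I(\eta)=\sum_{x,y,z}\cos\!\big[(x+y+z)\tfrac\pi2-\eta\big]\,E_{xyz}.$$

Svetlichny models obey $B_S=\sqrt2\,I(\pi/4)\le4$. Local models obey $B_{BKM}=I(\pi/2)\le2$. The quantum maxima are $4\sqrt2$ and $4$.

**Theorem 1.** *For spin $1/2$, input $|\!\uparrow_z\rangle$ and $\alpha,\beta\ne0$, there are settings with $B_S\ge\sqrt2\,J$ and settings with $B_{BKM}\ge J$, where*

$$J=2\,e^{-\pi^2/(128|\beta|^2)}\Big(V+e^{-\pi^2/(32|\alpha|^2)}\Big). \tag{6}$$

*If only displaced parities and spin components are measured, $V=(1-e^{-8|\alpha|^2})/2$. If one setting of $A$ is instead the sign of a quadrature, $V=\operatorname{erf}(\sqrt2|\alpha|)$.*

The settings are given in Appendix B. They adapt the displaced-parity tests of Refs. [13,14]. The displacements vary in momentum as well as in position, and the spin is measured perpendicular to the last magnet.

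As $\tau_2,\tau_3\to\infty$, the bound on $B_S$ tends to $3\sqrt2$ for the first choice of $V$. For the second choice, both expressions tend to their quantum maxima.

At $k_2=k_3=0.3$ and $\tau_2=\tau_3=10$, Ref. [1] found no violation even of CHSH. There $|\alpha|^2\approx3.79$ and $|\beta|^2\approx32.95$, and Eq. (6) with the second choice gives $B_S>5.4$ and $B_{BKM}>3.8$.

### B. A Hardy-type inequality for general states

Call a joint event *forbidden* if its quantum probability is zero. For a distribution $P$, let $\mathcal Z(P)$ be the sum of its probabilities over all forbidden events. Following Hardy [12] and Refs. [5,6], we look for one event $\mathcal E$ of positive quantum probability such that

$$P(\mathcal E)\le\mathcal Z(P)\quad\text{for every Svetlichny model }P. \tag{7}$$

The quantum correlations then violate (7). The event must satisfy condition (5) for all three parties at once, which the next lemma arranges. It is proved in Appendix D.

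**Lemma 3.** *Suppose all three local ranks exceed $3\kappa(3\kappa+1)$, and let $H_A,H_B,H_C$ be local subspaces of codimension $\kappa$. There are $a,b,c$ with $\psi(a,b,c)\ne0$ for which the directions of $v_A,v_B,v_C$ are arbitrarily close to $H_A,H_B,H_C$, respectively.*

**Theorem 2.** *A tripartite pure state violates an inequality of the form (7), and hence is Svetlichny nonlocal, in each of the following cases.*

*(a) All three local ranks exceed $3\kappa(3\kappa+1)$, where $\kappa=\lfloor L\rfloor+2$. This holds whenever they are all at least $10^{39}$, however unequal, and whenever they all equal some $d\ge10^7$.*

*(b) All three ranks equal $d\ge65$, and the Hessian determinant of $\psi(a,b,c)$ in its $3d$ variables is not identically zero. This covers all states of $(\mathbb C^d)^{\otimes3}$ outside a proper algebraic subset. It also covers every state obtained from $\mathrm{GHZ}_d\propto\sum_j|jjj\rangle$ by invertible local operators.*

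*Proof.* We first find $a,b,c$ with $\psi(a,b,c)\neq0$ such that the normalized $v_A,v_B,v_C$ each satisfy (5) for their own party.

In case (a), let $H_A$ be the orthogonal complement of the top $\kappa$ eigenvectors of $\rho_A$. A unit vector $v\in H_A$ has

$$\langle v|\rho_A|v\rangle\le\lambda_{\kappa+1}\le\frac{1-\lambda_1}{\kappa}<\frac{1-\lambda_1}{L+1}.$$

Define $H_B$ and $H_C$ in the same way. Condition (5) is open, so Lemma 3 supplies $a,b,c$. The two numerical thresholds follow from Eq. (4).

In case (b), the map $(a,b,c)\mapsto(v_A,v_B,v_C)$ is the gradient of $\psi$. Its Jacobian is not identically zero, so the image of the set $\{\psi(a,b,c)\ne0\}$ is dense. We can therefore bring the three directions arbitrarily close to the lowest eigenvectors of the reduced states. These satisfy (5), because $\lambda_d\le(1-\lambda_1)/(d-1)$ and $27.2\,d^{1/5}<d-2$ for $d\ge65$.

For $\sum_ja_jb_jc_j$, the Hessian determinant at $a=b=c=(1,\dots,1)$ equals $2^d$. Its nonvanishing is preserved by invertible local operators and fails only on an algebraic set of states. This gives the last two assertions of (b).

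We now build the experiment.

1. Each party has a setting $0$ with an outcome proportional to $a$, $b$ or $c$, respectively. Let $\mathcal E$ be the event that these three outcomes occur. It has positive probability.
2. Parties $B$ and $C$ also have the measurements of Proposition 1(i) for $v\propto v_A$.
3. For each selection, $A$ has a measurement that antidistinguishes that selection together with $v_A$.
4. The settings of steps 2 and 3 are added for the other two choices of isolated party.

Consider a type-$A$ strategy that produces $\mathcal E$. The pair answers $(b,c)$ to the settings $(0,0)$, and its answers in step 2 form a selection. In the corresponding measurement of step 3, $A$ gives one fixed answer $w$. Since $E_ww=0$, this answer forms a forbidden event with the answer of the pair that steers to $w$.

The same holds for types $B$ and $C$. Every deterministic strategy therefore satisfies (7), and so does every mixture. ∎

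**Corollary 1.** *Let $s\ge32$ and let all $c_m$ be nonzero, as they are for the input $|s,s\rangle_z$. The CSGE output is Svetlichny nonlocal for all nonzero gradients and interaction times.*

*Proof.* Write Eq. (1) as $\sum_n|\xi_n\rangle|2n\beta\rangle|n\rangle$, with $\xi_n=\sum_mc_mU_{nm}|2m\alpha\rangle$. Distinct coherent states are linearly independent, and the matrix $(c_mU_{nm})$ is invertible. The state is thus an invertible local image of $\mathrm{GHZ}_{2s+1}$, and Theorem 2(b) applies. ∎

## V. Relation between correlations and entanglement

Call a state *fully Svetlichny nonlocal* if, in some finite experiment, every deterministic strategy of every type produces a forbidden event. Then $\mathcal Z\ge1$ for all Svetlichny models, while the quantum value is $0$. No Svetlichny model can account for any positive fraction of the runs.

**Theorem 3.** *A tripartite pure state is fully Svetlichny nonlocal in each of the following cases.*

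*(a) Every eigenvalue of each of its three reduced states is below $1/(L+1)$. In particular, a bound independent of the dimensions suffices.*

*(b) It is close enough, in $(\mathbb C^d)^{\otimes 3}$, to a given state $\sum_{j=1}^d\sqrt{\lambda_j}\,|jjj\rangle$ with all $\lambda_j<1/2$.*

*Proof.* For (a), use steps 2–4 above with Proposition 1(ii), omitting $v_A$. Every strategy defines a selection and therefore produces a forbidden event.

For the given state in (b), all matrices $M_u$ are diagonal, whichever party is isolated. Lemma 1, and hence Proposition 1(ii), then holds with $L=1$. The stability statement in that proposition extends the conclusion to a neighbourhood. ∎

**Corollary 2.** *Let $s\ge1$ and $|c_m|^2=1/(2s+1)$ for all $m$. There is a finite $\gamma_s$ such that the CSGE output is fully Svetlichny nonlocal whenever $|\alpha|,|\beta|>\gamma_s$.*

*Proof.* Put $d=2s+1$, and let $G_A$ and $G_B$ be the Gram matrices of the vectors $\sqrt d\,\xi_n$ and $|2n\beta\rangle$. Up to local isometries, the state is $(G_A^{1/2}\otimes G_B^{1/2}\otimes1)\,\mathrm{GHZ}_d$. Both Gram matrices tend to the identity as $|\alpha|,|\beta|\to\infty$, uniformly in $U$. Since $1/d<1/2$, Theorem 3(b) applies. ∎

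For spin $1$, a preceding magnet can prepare this input by selecting $m=0$ along an axis at angle $\arccos(1/\sqrt3)$ from $x$.

The condition $s\ge1$ is necessary. For spin $1/2$, the state has Schmidt rank at most two across the cut $AB|C$. For such a state, every finite experiment has a deterministic local strategy that avoids all forbidden events [15].

## VI. Conclusions

The CSGE produces genuine tripartite nonlocality in Svetlichny's sense, and the violation approaches its quantum maximum at long times. More generally, any three-party counterexample to Gisin's theorem for Svetlichny models must have a local rank below an absolute constant.

We have not resolved the three-party question for all states. States with a party of small rank are covered only in special cases, and the CSGE with $s<32$ is not covered at arbitrary times. The constants are not optimized. The number of settings in Theorems 2 and 3, and the threshold $\gamma_s$, come from compactness and are not explicit.

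## Appendix A: Dynamic evolution of the CSGE

Put $X=x/\sigma_0$, $P=\sigma_0p_x/\hbar$ and $\hat a=X/2+iP$. The initial packet is the vacuum of $\hat a$. In the interaction picture of free motion, $X$ becomes $X+2\tau P$.

Commutators of the first interaction Hamiltonian at different times are multiples of $S_x^2$. The Magnus expansion therefore stops at second order and gives

$$W_2=e^{i\nu_2S_x^2}\exp\!\big[-2iq_2S_x(x_0+X+\tau_2P)\big],$$

where $\nu_2$ is real and $x_0=B_2/(\sigma_0b_2)$. The second magnet acts between $\tau_2$ and $\tau_2+\tau_3$, so with the analogous notation

$$W_3=e^{i\nu_3S_z^2}\exp\!\big[-2iq_3S_z\big(z_0+Z+(2\tau_2+\tau_3)P_z\big)\big].$$

The displacement operator is $D(\alpha)=\exp(i\,\mathrm{Im}\alpha\,X-2i\,\mathrm{Re}\alpha\,P)$. Applying $W_3W_2$ to the initial state thus gives Eqs. (1) and (2). With $\phi_2=q_2x_0$ and $\phi_3=q_3z_0$,

$$U_{nm}=e^{i\nu_3n^2-2in\phi_3}\,\langle n_z|m_x\rangle\,e^{i\nu_2m^2-2im\phi_2}.$$

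The $y$ motion factors out. Free evolution maps displaced parities to displaced parities and quadratures to quadratures, so it can be absorbed into the settings.

## Appendix B: The correlation function

For spin $1/2$ and input $|\!\uparrow_z\rangle$, up to a global phase,

$$|\psi_f\rangle=\tfrac12\big(e^{-i\phi_3}|u_+\rangle|\beta\rangle|\!\uparrow\rangle+e^{i\phi_3}|u_-\rangle|{-\beta}\rangle|\!\downarrow\rangle\big),\qquad u_\pm=e^{-i\phi_2}|\alpha\rangle\pm e^{i\phi_2}|{-\alpha}\rangle .$$

For $\sigma(\vartheta)=\cos\vartheta\,\sigma_x+\sin\vartheta\,\sigma_y$ and Hermitian $\hat A,\hat B$, this gives

$$\langle \hat A\otimes \hat B\otimes\sigma(\vartheta)\rangle=\mathrm{Re}\big[e^{i(2\phi_3-\vartheta)}\,\zeta(\hat A)\,\langle\beta|\hat B|{-\beta}\rangle\big],$$

where

$$\zeta(\hat A)=\tfrac12\big(\langle\alpha|\hat A|\alpha\rangle-\langle-\alpha|\hat A|{-\alpha}\rangle\big)-i\,\mathrm{Im}\big(e^{2i\phi_2}\langle\alpha|\hat A|{-\alpha}\rangle\big).$$

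Let $\Pi(\gamma)=D(2\gamma)(-1)^{\hat a^\dagger\hat a}$ be the displaced parity. For real $\chi$,

$$\langle\alpha|\Pi(\gamma)|\alpha\rangle=e^{-2|\gamma-\alpha|^2},\qquad \Big\langle\alpha\Big|\Pi\Big(\frac{i\chi\alpha}{4|\alpha|^2}\Big)\Big|{-\alpha}\Big\rangle=e^{i\chi-\chi^2/(8|\alpha|^2)}.$$

Choose the settings as follows.

- $\hat A_0$ is $\Pi(\alpha)$ or $\operatorname{sgn}(\bar\alpha\hat a+\alpha\hat a^\dagger)$. Then $\mathrm{Re}\,\zeta(\hat A_0)$ is the corresponding value of $V$.
- $\hat A_1=\pm\Pi(i\chi\alpha/4|\alpha|^2)$, with $|\chi|\le\pi/2$ and the sign chosen so that $\sin(2\phi_2+\chi)=\mp1$. Then $\mathrm{Im}\,\zeta(\hat A_1)\ge e^{-\pi^2/(32|\alpha|^2)}$.
- $\hat B_y=\Pi(i\chi_y\beta/4|\beta|^2)$, with $\chi_y=(2y-1)\pi/4$.
- The spin angles are $\vartheta_z=2\phi_3-z\pi/2+\eta-\pi/4$.

The correlators are then

$$E_{xyz}=e^{-\pi^2/(128|\beta|^2)}\,\mathrm{Re}\big[\zeta(\hat A_x)\,i^{y+z}e^{-i\eta}\big].$$

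Since $\sum_{y,z}(-1)^{y+z}=0$, summing gives

$$I(\eta)=2e^{-\pi^2/(128|\beta|^2)}\big[\mathrm{Re}\,\zeta(\hat A_0)+\mathrm{Im}\,\zeta(\hat A_1)\big]\ge J .$$

This proves Theorem 1. ∎

## Appendix C: Proof of Lemma 1

Write $M_k,N_k$ for the rows, and $x\cdot c=\sum_lx_lc_l$. We may change bases unitarily on either side. The conclusion is unaffected by rescaling a vector $c$, so it suffices to find vectors $c$ that form a frame after rescaling.

### 1. Pairing rows

Suppose we have such vectors $c$, a set $S$ of rows, and numbers $g_k>0$, $f_l\geq0$ such that, for every $c$,

$$|N_k\cdot c|-|M_k\cdot c|\ge g_k\quad(k\in S),\qquad |N_l\cdot c|+|M_l\cdot c|\le f_l\quad(l\notin S).$$

Suppose also that

$$G:=\sum_{k\in S}g_k^2>\sum_{l\notin S}f_l^2. \tag{C1}$$

If $S$ contains every row, take $b=e_k$. Otherwise choose $\omega_l>f_l^2/G$ with $\sum_{l\notin S}\omega_l=1$. The vectors

$$b=\sqrt{\omega_l/2}\;e_k\pm\frac{g_k}{\sqrt{2G}}\,e_l\qquad(k\in S,\ l\notin S)$$

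form a frame, and

$$|b^TNc|-|b^TMc|\ge\frac{g_k}{\sqrt2}\Big(\sqrt{\omega_l}-\frac{f_l}{\sqrt G}\Big)>0 .$$

So it is enough to arrange (C1). We do this once for each term in Eq. (4).

### 2. The constant $27.2\,d^{1/5}$

Bring $N$ to singular-value form, with row norms $n_k$. Let $n\le d$ be the number of columns. Take the $n$ orthogonal vectors with entries $c_l^{(j)}=e^{i\varphi_l+2\pi ijl/n}$. Then $|N_k\cdot c^{(j)}|=n_k$.

For independent uniform phases $\varphi_l$, the multinomial expansion gives

$$\mathbb E\,|M_k\cdot c^{(j)}|^{20}\le10!\,\|M_k\|^{20}.$$

Divide by $\|M_k\|^{20}$ and sum over the at most $d^2$ pairs $(k,j)$ with $M_k\ne0$. Some choice of phases then satisfies, for all $k$ and $j$,

$$|M_k\cdot c^{(j)}|\le m_k:=\Lambda\|M_k\|,\qquad\Lambda^2=(10!\,d^2)^{1/10}.$$

Put $S=\{k:n_k>m_k\}$, $g_k=n_k-m_k$ and $f_l=n_l+m_l$. For $k\in S$,

$$g_k^2-\tfrac45(n_k^2-6m_k^2)=\tfrac15(n_k-5m_k)^2+\tfrac45m_k^2\ge0 .$$

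For $l\notin S$,

$$-f_l^2\ge-4m_l^2\ge\tfrac45(n_l^2-6m_l^2).$$

Hence $G-\sum f_l^2\ge\frac45(\|N\|^2-6\Lambda^2\|M\|^2)$. This is positive because $6\Lambda^2<27.2\,d^{1/5}$.

### 3. The constant $10^{19}$

We use Theorem 1.1 of Guo, Fang and Lu [11]: *any finite family of real vectors of Euclidean norm at most one has a signed sum whose coordinates are all smaller than $3\sqrt{2\pi}$ in absolute value.* Separating real and imaginary parts, complex vectors of norm at most $\sqrt2$ have a signed sum with all moduli at most $16$. For norm at most $\sqrt3$, the bound is $20$.

Put $\theta=6000$, and choose the row basis so that $\theta^2MM^\dagger+NN^\dagger=\operatorname{diag}(w_k)$. Define $x_k=\theta M_k/\sqrt{w_k}$ and $y_k=N_k/\sqrt{w_k}$, with both zero if $w_k=0$. The nonzero vectors $(x_k,y_k)$ are orthonormal. By Bessel's inequality, every vector $z$ satisfies

$$\sum_k|x_k\cdot z|^2\le\|z\|^2,\qquad\sum_k|y_k\cdot z|^2\le\|z\|^2. \tag{C2}$$

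Let $S=\{k:w_k>0,\ \|x_k\|\le1/80\}$. Then

$$\sum_{l\notin S}w_l\le80^2\theta^2\|M\|^2<2.4\times10^{-8}\,\|N\|^2. \tag{C3}$$

Since $\sum_kw_k\ge\|N\|^2$, the set $S$ is nonempty. Let $\mathcal G$ be the set of $c\in\mathbb C^n$ with $\|c\|\le2\sqrt n$ and

$$|x_k\cdot c|,\ |y_k\cdot c|\le17\ \text{ for all }k,\qquad |y_k\cdot c|\ge\tfrac1{160}\ \text{ for }k\in S.$$

**Claim.** For every Hermitian $T$ with $\operatorname{tr}T>0$, some $c\in\mathcal G$ has $c^\dagger Tc>0$.

Let $z_j$ be an orthonormal eigenbasis of $T$, with eigenvalues $t_j$. By (C2), each vector $(x_k\cdot z_j,\,y_k\cdot z_j)_k$ has norm at most $\sqrt2$. So there are signs such that $p=\sum_{t_j>0}\pm z_j$ obeys $|x_k\cdot p|,\,|y_k\cdot p|\le16$ for all $k$.

We now correct the rows on which $p$ is too small. Let $S'=\{k\in S:|y_k\cdot p|<1/80\}$. For each $k\in S'$, form the vector with the three blocks

$$(80\,x_j\cdot\bar x_k)_j,\qquad(x_j\cdot\bar y_k)_j,\qquad(z_j^\dagger\bar y_k)_j .$$

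Each block has norm at most one. Choose signs $\varepsilon_k$ that balance these vectors to within $20$, and put $\varepsilon_j=0$ for $j\notin S'$. Set $h=\sum_{k\in S'}\varepsilon_k\bar y_k$. Since $y_j\cdot\bar y_k=\delta_{jk}-x_j\cdot\bar x_k$ for $k\in S'$, we obtain for all $j$

$$|y_j\cdot h-\varepsilon_j|\le\tfrac14,\qquad|x_j\cdot h|\le20,\qquad|z_j^\dagger h|\le20 .$$

Take $c=p+h/40$. The upper bounds defining $\mathcal G$ hold. The lower bounds are

$$|y_k\cdot c|\ge\tfrac3{160}-\tfrac1{80}=\tfrac1{160}\quad(k\in S'),\qquad |y_k\cdot c|\ge\tfrac1{80}-\tfrac1{160}=\tfrac1{160}\quad(k\in S\setminus S').$$

Finally, $|z_j^\dagger c|\ge1/2$ when $t_j>0$, and $|z_j^\dagger c|\le1/2$ otherwise. Hence $c^\dagger Tc\ge\frac14\operatorname{tr}T>0$, which proves the claim.

The set $\mathcal G$ is compact and does not contain zero. The convex cone generated by the matrices $cc^\dagger$, $c\in\mathcal G$, is therefore closed. By the claim, no hyperplane separates it from the identity. So finitely many vectors of $\mathcal G$ form a frame after rescaling.

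Since $\frac1{160}-\frac{17}{6000}>\frac1{300}$, we may take $g_k=\sqrt{w_k}/300$ and $f_l=18\sqrt{w_l}$. By (C3),

$$G>10^{-5}\|N\|^2>\sum_{l\notin S}f_l^2,$$

which is (C1).

### 4. Diagonal matrices

Put $D_k=|N_{kk}|^2-|M_{kk}|^2$, $S=\{k:D_k>0\}$ and $G=\sum_{k\in S}D_k$. The hypothesis says $G>\sum_{l\notin S}|D_l|$. Let $c$ run over $\{\pm1\}^d$.

If $S$ contains every row, take $b=e_k$. Otherwise choose $\omega_l>|D_l|/G$ with sum one, and take the frame

$$b=\sqrt{\omega_l/2}\;e_k\pm e^{i\varphi_{kl}}\sqrt{D_k/2G}\;e_l\qquad(k\in S,\ l\notin S).$$

Choose $\varphi_{kl}$ so that $e^{i\varphi_{kl}}(\bar N_{kk}N_{ll}-\bar M_{kk}M_{ll})$ is purely imaginary. The cross terms then cancel, and

$$|b^TNc|^2-|b^TMc|^2=\tfrac12D_k\big(\omega_l+D_l/G\big)>0 .$$

This completes the proof of Lemma 1. ∎

## Appendix D: Proof of Lemma 3

**Slices of large rank.** Let $Q$ be the largest rank among the maps $T_c:b\mapsto\psi(\cdot,b,c)$ and $T'_b:c\mapsto\psi(\cdot,b,c)$. We show that the rank $r_A$ of $\rho_A$ is at most $Q(Q+1)$. This is a known type of bound, proved by Flanders' argument [17].

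Choose $c$ that maximizes $q=\operatorname{rank}T_c$. Let $b_1,\dots,b_q$ span a complement of $\ker T_c$. For $b\in\ker T_c$ and any $c'$, we have $T_{c'}b\in\operatorname{im}T_c$. Otherwise $T_c+tT_{c'}$ would have rank greater than $q$ for small $t\ne0$.

The vectors $\psi(\cdot,b,c')$ span the space of $A$, and they all lie in $\operatorname{im}T_c+\sum_i\operatorname{im}T'_{b_i}$. Hence $r_A\le q+qQ\le Q(Q+1)$.

The hypothesis now gives $Q\ge3\kappa+1$. So the differential of $v_A$ has rank at least $3\kappa+1$ on a nonempty Zariski-open set. The same holds for $v_B$ and $v_C$. Fix a point that lies in all three sets and has $\psi(a,b,c)\ne0$.

**Intersection.** This step is a special case of the positivity criterion for multidegrees [18], and we give a direct proof. On the set $\{\psi(a,b,c)\ne0\}$, the vectors $v_A,v_B,v_C$ are nonzero. Let $\Gamma$ be the closure of their joint image in the product of the three projective spaces. The image is constructible, so its Euclidean and Zariski closures coincide.

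Let $\mathcal T$ be the set of triples $(H_A,H_B,H_C)$ of codimension $\kappa$ for which $\mathbb P(H_A)\times\mathbb P(H_B)\times\mathbb P(H_C)$ meets $\Gamma$. Since $\Gamma$ is projective, $\mathcal T$ is Zariski closed in the product of Grassmannians, which is irreducible. It suffices to show that $\mathcal T$ has nonempty Euclidean interior.

At the fixed point, consider the linear forms $\ell$ with $\ell(v_A)=0$. The differentials of the functions $\ell\circ v_A$ span a space of dimension at least $3\kappa$, and likewise for $B$ and $C$. We can therefore choose $\kappa$ such forms for each party, one after another, so that all $3\kappa$ differentials are independent.

By the implicit function theorem, the resulting $3\kappa$ equations keep a nearby solution under every small change of the forms. Thus $\mathcal T$ has nonempty interior and contains every triple. ∎
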